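# Probing the relaxed relaxion with stars of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when ordinary matter drives the relaxion out of a shallow minimum and into a runaway. So far this has been decided by order-of-magnitude conditions on the stellar radius, which disagree with each other. We show that the transition is controlled by one effective density, given by a variational formula for any distribution of matter. Below its critical value there is a stable static profile. Above it, we prove from the time-dependent field equation that the region beyond the barrier grows without bound. The two conditions coincide in the limit of a shallow minimum. For a star smaller than the relaxion Compton wavelength only the total mass matters, and we fix the critical mass to within 17%. The resulting lower bound on the relaxion-Higgs mixing angle scales as $m^{7/4}$ with the relaxion mass. For the Sun it extends the bound of Budnik et al. from $m\gtrsim3\times10^{-16}$ eV down to $10^{-20}$ eV. We also show that the later escape criterion of Balkin et al. fails for the non-QCD relaxion, and give its replacement.

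## I. INTRODUCTION

The XENON1T electronic recoil excess [1] was interpreted by Budnik, Kim, Matsedonskyi, Perez and Soreq [2] as a keV scalar emitted by the Sun, with Higgs mixing $\sin\theta\simeq10^{-8}$. XENONnT did not confirm the excess [3], and red giants now require $\sin\theta<2.2\times10^{-11}$ at this mass [4]. The second result of Ref. [2] does not depend on the excess. The relaxion [5] generically stops in a very shallow minimum [6], so a dense star can push it over the barrier and start a phase transition that fills the universe. Avoiding this bounds $\sin\theta$ from below.

When the transition escapes from the star has remained unsettled. Ref. [2] requires a supercritical density and a radius $R\gtrsim1/m$, and expects a localised bubble in smaller stars. Balkin, Serra, Springmann, Stelzl and Weiler [7,8] require a supercritical density and only $R\gtrsim1/\mu$, where $\mu=\Lambda_{\rm br}^2/f\gg m$ is the naive relaxion mass. The two radii differ by a factor of about $10^3$ or more, and often by far more.

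A third estimate is due to Blinov, Ellis and Hook [9]. For a generic scalar with a cubic self-interaction, they argued that a compact source induces vacuum decay if the cubic term takes over its Coulomb tail within a distance $1/m$. The idea of a critical scalar charge, and its scaling, are theirs. Confined bubbles were studied in Ref. [10], and the saturation of a periodic scalar around dense bodies in Ref. [11].

In this work we replace these estimates by a necessary and sufficient condition. The runaway occurs when the effective baryon density

$$
\rho_{\rm eff}(m)=\sup_{\xi>0}\ \frac{\int d^3x\,\rho\,\xi}{\int d^3x\left[\xi+(\nabla^2\xi)^2/(m^4\xi)\right]} \tag{1}
$$

exceeds the density $\rho_c$ at which the minimum disappears in infinite matter. No symmetry of $\rho$ is assumed. We prove stability below this threshold and escape above it, keeping the full periodic potential, and then derive the bounds on the relaxion parameter space.

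The static variational principle is an instance of the duality of Baras and Pierre [12]. We also use the standard continuation [13], test function [14] and dilation [15] methods. What is new is the sharp threshold for the relaxion, the explicit critical charge, and the proof that the static threshold also decides the real-time escape.

## II. THE RELAXION IN MATTER

We start from the minimal non-QCD model [5,6],

$$
V=(\Lambda^2-g\Lambda\phi)|H|^2+\lambda|H|^4-g\Lambda^3\phi-\mu_b^2|H|^2\cos(\phi/f).
$$

Nucleons of mass density $\rho$ add $f_N\rho\,\delta|H|^2/2v^2$ to the energy, with $f_N\simeq0.3$ and $v=174$ GeV. This lowers $|H|^2$, and hence the barriers, by the fraction

$$
\zeta=\frac{f_N\rho}{m_h^2v^2}\simeq2.7\times10^{-27}\,\frac{\rho}{\rm g\,cm^{-3}} . \tag{2}
$$

Even in a neutron star $\zeta<10^{-11}$. Integrating out the Higgs and defining $\Lambda_{\rm br}^4=g\Lambda^3f$, we obtain

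$$
V=-\Lambda_{\rm br}^4\left[\frac{\phi}{f}+\frac{1-\zeta}{\cos a}\,\cos\frac{\phi}{f}\right]. \tag{3}
$$

Here the vacuum amplitude $1/\cos a$ is frozen at its local value, and corrections of relative order $\mu_b^2/m_h^2$ and $v^2/\Lambda^2$ are dropped. We treat $\phi$ classically, in flat space, with $\rho$ as a background. Our proofs concern this model.

In terms of $\psi=\phi/f-\pi/2$, with the origin shifted by whole periods, the minimum is at $\psi=-a$ and the top of the barrier at $\psi=a$. The shallowness of the minimum is measured by $\tau=\tan a$. The true amplitude grows by a fraction $\gamma=2\Lambda_{\rm br}^4/m_h^2\Lambda^2$ per radian of $\phi/f$, so $\tau^2/2\simeq2\pi\gamma\ell$, with $j-1<\ell\le j$ in the $j$-th minimum. Thus, as in Ref. [6],

$$
m^2=\tau\mu^2,\qquad \tau^2\simeq\frac{8\pi\ell\,\Lambda_{\rm br}^4}{m_h^2\Lambda^2},\qquad \sin\theta\simeq\frac{\sqrt2\,\Lambda_{\rm br}^4}{f\,v\,m_h^2}. \tag{4}
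$$

In infinite matter the minimum disappears at $\zeta\simeq\tau^2/2$, that is at $\rho_c=\tau^2m_h^2v^2/2f_N$. Stars therefore probe $\tau\lesssim5\times10^{-6}$.

We measure lengths and times in units of $1/m$ and set $u=(\psi+a)/2\tau$. The equation of motion following from Eq. (3) is exactly

$$
\ddot u-\nabla^2u=J+(1-\zeta)\,\Phi(u),\qquad J=\frac{\zeta}{2\tau^2}, \tag{5}
$$

where

$$
\Phi=\frac{1}{2\tau^2}\left(1-\frac{\cos\psi}{\cos a}\right)=\frac{\sin^2\tau u}{\tau^2}-\frac{\sin2\tau u}{2\tau}.
$$

We take $\tau\le1/2$ and $0\le\zeta\le\zeta_0<1$, with $J$ smooth, nonzero and compactly supported. We call $q=\int J$ the charge.

From $1\le1/\cos a\le1+\tau^2/2$ we get, for all $u$,

$$
\Phi\ge-\tfrac14+S^2,\qquad S=\frac{\sin(\psi/2)}{\tau}. \tag{6}
$$

From $\sin s\le s$ and $1-\cos s\le s$ for $s\ge0$ we get, for $u\ge0$,

$$
\Phi'\le2(1+\tau)u-1,\qquad \Phi\le(1+\tau)u^2-u. \tag{7}
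$$

## III. THE CRITICAL SOURCE

For $\tau\to0$ at fixed $J$, the static equation becomes $Lu=u^2+J$, with $L=1-\nabla^2$. We first find the threshold of this equation, and return to Eq. (5) in the next section.

By a test function we mean a positive $\xi\in L^1\cap H^2$ for which

$$
I[\xi]=\frac14\int\frac{(L\xi)^2}{\xi}=\frac14\int\left[\xi+\frac{(\nabla^2\xi)^2}{\xi}\right]
$$

is finite. The two forms agree because $\int\nabla^2\xi=0$. Multiplying the static equation by $\xi$ and completing the square gives

$$
\int J\xi=I[\xi]-\int\left(u-\frac{L\xi}{2\xi}\right)^2\xi . \tag{8}
$$

A solution can therefore exist only if

$$
\mathcal R\equiv\sup_\xi\frac{\int J\xi}{I[\xi]}=\frac{\rho_{\rm eff}}{\rho_c}\le1 . \tag{9}
$$

To see that this condition is sharp, follow the solutions of $Lu_z=u_z^2+zJ$ in $H^2$, starting from $u_0=0$. While the operator $L-2u_z$ is strictly positive, the implicit function theorem continues the branch, and $\partial_zu_z=(L-2u_z)^{-1}J\ge0$. Positivity gives $\|u_z\|_{H^1}^2\ge2\int u_z^3$, while the equation gives $\|u_z\|_{H^1}^2=\int u_z^3+z\int Ju_z$. Hence $\|u_z\|_{H^1}\le2z\|J\|_{L^2}$. The equation and the Sobolev inequality then bound $u_z$ in $H^2$.

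By Eq. (9) the branch ends at some $z_*\le1/\mathcal R$, where it converges monotonically to a solution $u_*$. The operator $L-2u_*$ is non-negative. It cannot be strictly positive, or the branch would continue. Its essential spectrum starts at 1, so zero is its lowest eigenvalue, with a positive, exponentially decaying eigenfunction $\xi_*$. For $\xi=\xi_*$ the square in Eq. (8) vanishes, so $z_*\int J\xi_*=I[\xi_*]$. It follows that $z_*=1/\mathcal R$, that $\xi_*$ attains the supremum, and that

$$
Lu_*=u_*^2+J/\mathcal R,\qquad L-2u_*\ge0 . \tag{10}
$$

We now evaluate $\mathcal R$. Every test function gives a lower bound. For $\xi=e^{-\beta|\mathbf x-\mathbf x_0|}$,

$$
\int\xi=\frac{8\pi}{\beta^3},\qquad\int\frac{(\nabla^2\xi)^2}{\xi}=8\pi\beta,\qquad I=\frac{2\pi(1+\beta^4)}{\beta^3}. \tag{11}
$$

The smallest value is $I=8\pi/3^{3/4}\simeq11.03$, at $\beta^4=3$.

One upper bound, $\mathcal R\le4\max J$, follows from $I\ge\frac14\int\xi$. For a second one, consider

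$$
U=\frac{y(r)\,e^{-r}}{r},\qquad y=3-\tfrac34E_2(r)-\tfrac32e^{-r},
$$

where $E_n$ are the exponential integrals. Let $\omega=1-e^{-r}$ and $\eta=re^rE_1(r)$, both of which lie between 0 and 1. Then $y=\frac34+\frac94\omega+\frac34\eta(1-\omega)$, and differentiation gives

$$
LU-U^2=3\pi\,\delta^3(\mathbf x)+\frac{e^{-2r}}{r^2}\left[\tfrac34+\tfrac32\eta+\tfrac92r-y^2\right].
$$

At fixed $r$ the bracket is concave in $\eta$, so it suffices to check the two endpoints. We use $r\ge\omega+\omega^2/2+\omega^3/3$. At $\eta=0$ the bracket is at least $\frac3{16}(1-\omega)^2(1+8\omega)$, and at $\eta=1$ it is at least $\frac32\omega^3$. Therefore

$$
LU\ge U^2+3\pi\,\delta^3(\mathbf x). \tag{12}
$$

Centring $U$ at any point $\mathbf x_0$ and integrating against $\xi$ gives $3\pi\xi(\mathbf x_0)\le\int(UL\xi-U^2\xi)\le I[\xi]$. Hence $\mathcal R\le q/3\pi$ for a source of any shape. In particular, the critical charge of a point-like source obeys

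$$
9.42\simeq3\pi\ \le\ q_c\ \le\ \frac{8\pi}{3^{3/4}}\simeq11.03 . \tag{13}
$$

To restore units, let $\bar\rho_k=(k^3/8\pi)\int d^3x\,\rho\,e^{-k|\mathbf x-\mathbf x_0|}$ be the density averaged over a length $1/k$, and let $M$ be the total mass. Our bounds read

$$
\sup_{k,\,\mathbf x_0}\frac{\bar\rho_k}{1+k^4/m^4}\ \le\ \rho_{\rm eff}\ \le\ \min\left(\rho_{\max},\ \frac{Mm^3}{12\pi}\right). \tag{14}
$$

For a large star we can take $1/R\ll k\ll m$, and both sides tend to $\rho_{\max}$. For a small star we take $k=3^{1/4}m$ and find

$$
\frac{3^{3/4}}{32\pi}\,Mm^3\,e^{-1.32\,mR}\ \le\ \rho_{\rm eff}\ \le\ \frac{Mm^3}{12\pi}. \tag{15}
$$

For $mR\ll1$ the two sides differ by 17%, and the radius drops out.

## IV. STABILITY AND RUNAWAY

We now show that $\mathcal R=1$ separates stability from runaway in the full equation (5).

### A. Below the threshold

*If $s\equiv(1+2\tau)\mathcal R<1-\zeta_0$, then Eq. (5) has a stable static solution that tends to the original vacuum at infinity.*

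By Eqs. (6) and (7), for $u\ge0$ the right-hand side of Eq. (5) is at most $(1+\tau^2/2)J+(1+\tau)u^2-u$. By Eq. (10), the function $\bar u=su_*/(1+\tau)$ obeys

$$
L\bar u=\frac{su_*^2+(1+2\tau)J}{1+\tau}\ge(1+\tau)\bar u^2+\left(1+\frac{\tau^2}{2}\right)J .
$$

So $\bar u$ is a supersolution, while $u=0$ is a subsolution. Monotone iteration from zero [16] gives a static solution $u\ge0$ that lies below every non-negative supersolution. By Eqs. (7) and (10), its fluctuation operator satisfies

$$
-\nabla^2-(1-\zeta)\Phi'(u)\ \ge\ L-2su_*-\zeta_0\ \ge\ (1-s-\zeta_0)L .
$$

The solution is thus a strict local minimum of the conserved energy, and is nonlinearly stable. A star that forms slowly on the time scale $1/m$ leaves the field in this state.

When $(1+2\tau)q\le3\pi$, we can also bound the displacement. By Eq. (12) and the Cauchy–Schwarz inequality, $W=(1+2\tau)\,J*U/3\pi$ obeys $LW\ge W^2+(1+2\tau)J$. Hence $W/(1+\tau)$ is another supersolution. Since $U\le3/r$, a uniform star has

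$$
0\le\psi+a\le2(1+\tau)\,\zeta\mu^2R^2 . \tag{16}
$$

### B. The lifetime above the threshold

Here the initial data are arbitrary and the density may depend on time. We define $\bar\zeta_k$ in the same way as $\bar\rho_k$, and take its smallest value over the time interval considered.

*If $|\psi|\le\psi_1\le1$ everywhere for a time $T$, then for every $k$, in physical units,*

$$
\kappa\left(2\mu^4\bar\zeta_k-m^4\right)\le k^4+\frac{128\pi^4}{T^4},\qquad\kappa=(1-\zeta_0)\left(1-\frac{\psi_1^2}{12}\right). \tag{17}
$$

Indeed, by Eq. (6) the variable $p=\psi/2\tau$ obeys $\ddot p-\nabla^2p\ge J-\frac14+\kappa p^2$. We multiply by $w\xi$, with $w=\sin^4(\pi t/T)$, and integrate by parts over space and over $0<t<T$. No boundary terms arise. Completing the square in $p$ gives

$$
\iint\left(J-\tfrac14\right)w\xi\le\frac1{4\kappa}\iint\frac{(\ddot w\,\xi-w\nabla^2\xi)^2}{w\xi}.
$$

The cross term integrates to zero, and $\int\ddot w^2/w=128(\pi/T)^4\int w$. Inserting Eq. (11) with $\beta=k/m$ gives Eq. (17).

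For example, a compact star with twice the upper critical charge in Eq. (13) expels the field from its minimum within about $7.5/m$. This is six days for $m=10^{-20}$ eV.

### C. Escape from the star

Leaving the minimum does not by itself rule out a bubble that stays confined, or that oscillates. To exclude both we must control the field in all the wells of the potential.

Let $J$ be static. Let the initial data be smooth and, like $J$, vanish outside a radius $R_0$, which may be arbitrarily large. The force is globally Lipschitz, so the solution exists for all times and vanishes for $r>R_0+t$. With $K=\int\dot u^2$ and $G=\int|\nabla u|^2$, the conserved energy is

$$
E=\frac{K+G}{2}+\int\left[\mathcal V(u)-J\sigma(u)\right],
$$

where

$$
\mathcal V=-\int_0^u\Phi,\qquad\sigma=\frac{\sin\psi+\sin a}{2\sin a},\qquad|\sigma|\le\frac1\tau .
$$

We define

$$
P=\int|\mathbf x\cdot\nabla J|+3\tau\max(E,0),\qquad b^2=\sup\frac{|\nabla\xi|^2}{\xi}.
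$$

The undisturbed vacuum has $E=0$, and adding matter lowers $E$ while the field is displaced towards the barrier. For $E\le0$ and a radially decreasing density, $P=3q$.

*If some test function satisfies*

$$
\int\left(J-\tfrac14\right)\xi>\frac1{4(1-\zeta_0)}\left[\left(\int\frac{(\nabla^2\xi)^2}{\xi}\right)^{1/2}+b\sqrt{6\tau P}\right]^2, \tag{18}
$$

*then $K+G\to\infty$, and the volume of the region beyond the barrier, $\psi>a$, tends to infinity.*

The proof has three steps. The first shows that the field either releases unbounded energy or has a bounded time average of $K$ and $G$. Let $D=-\int\dot u\,\mathbf x\cdot\nabla u$. Using Eq. (5) and integrating by parts,

$$
\dot D=3K+G-3E+\int(\mathbf x\cdot\nabla J)\,\sigma\ \ge\ A-\frac P\tau,\qquad A\equiv3K+G .
$$

With $\nu=2\sqrt3$, we also have $|D|\le(R_0+t)\sqrt{KG}\le(R_0+t)A/\nu$. The quantity $Y=D-P(R_0+t)/[(\nu-1)\tau]$ therefore satisfies

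$$
\dot Y\ \ge\ A-\frac{\nu P}{(\nu-1)\tau}\ \ge\ \frac{\nu Y}{R_0+t}. \tag{19}
$$

If $Y$ is ever positive, it grows at least as $t^\nu$, and $A$ grows at least as $t^{\nu-1}$. Otherwise $Y\le0$ at all times, and integrating the first inequality gives

$$
\limsup_{T\to\infty}\frac1T\int_0^TA\,dt\le\frac{\nu P}{(\nu-1)\tau}<\frac{3P}{2\tau}. \tag{20}
$$

The second step shows that Eq. (20) contradicts Eq. (18). Let $X=\int u\xi$. By Eq. (6),

$$
\ddot X\ge\int\left(J-\tfrac14\right)\xi+(1-\zeta_0)\int S^2\xi+\int u\nabla^2\xi .
$$

In the last term $u$ may be replaced by $\psi/2\tau$. We split $\psi=\sin\psi+(\psi-\sin\psi)$ and integrate the second piece by parts:

$$
\int u\nabla^2\xi=\int\frac{\sin\psi}{2\tau}\nabla^2\xi-\int(1-\cos\psi)\,\nabla u\cdot\nabla\xi .
$$

In every well, $|\sin\psi|\le2\tau|S|$ and $1-\cos\psi\le2\tau|S|$. The right-hand side is therefore at least $-\int|S|\left(|\nabla^2\xi|+2\tau|\nabla u||\nabla\xi|\right)$. Completing the square in $|S|$ and using the triangle inequality in $L^2$,

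$$
\ddot X\ge\int\left(J-\tfrac14\right)\xi-\frac1{4(1-\zeta_0)}\left[\left(\int\frac{(\nabla^2\xi)^2}{\xi}\right)^{1/2}+2\tau b\sqrt G\right]^2 . \tag{21}
$$

The squared bracket is concave in $G$, and $G\le A$. By Eqs. (18) and (20), the time average of $\ddot X$ then exceeds a positive constant at late times, so $\dot X$ grows at least linearly. But $|\dot X|\le\|\xi\|_{L^2}\sqrt K$, and Eq. (20) keeps $K$ bounded along a sequence of times tending to infinity. This is a contradiction, so $K+G$ grows at least as $t^{\nu-1}$.

The third step converts energy into volume. Let $\Omega$ be the region where $\psi>a$. Outside it $\mathcal V\ge0$, because all earlier minima lie higher. Inside it $-\mathcal V\le u\max\Phi$. Energy conservation and the Hölder and Sobolev inequalities give

$$
\frac{K+G}{2}\le E+\frac q\tau+{\rm const}\times|\Omega|^{5/6}\sqrt G .
$$

Hence $|\Omega|$ grows at least as $t^{3(\nu-1)/5}$, which completes the proof.

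As $\tau\to0$ at fixed $J$ and $E$, Eq. (18) reduces to $\int J\xi>I[\xi]$. The optimal function $\xi_*$ has finite $b$, by the Harnack and interior gradient estimates. Escape thus occurs for $\mathcal R>1+O(\sqrt\tau)$, while stability holds for $\mathcal R<1-O(\tau)$. For a compact star with $E\le0$ and $\tau\lesssim5\times10^{-6}$, the $\sqrt\tau$ term raises the upper limit in Eq. (13) by about one percent at most.

Finally, we comment on the slow growth of the barriers, which Eq. (3) omits. It adds to Eq. (5) a position-independent force bounded by $\gamma|u|/\sin a\simeq\tau|u|/4\pi\ell$. Near the first well this is a relative correction of order $\tau$, and it does not change Eq. (19). By Hardy's inequality it lowers the right-hand side of Eq. (21) by at most $2\gamma\|r\xi\|_{L^2}\sqrt G/\sin a$. Under Eq. (20) this is again of order $\sqrt\tau$ for a star with $mR\lesssim1$ near threshold. The unbounded release of energy therefore survives in the regime where our bounds are new.

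## V. THE RELAXED RELAXION CASE

Each period crossed in the runaway lowers the vacuum energy by $2\pi\Lambda_{\rm br}^4$. In the range considered below $\Lambda_{\rm br}$ exceeds an eV, so such a transition is excluded [2,8]. We must then have $\rho_{\rm eff}<\rho_c$ for every existing star. Eliminating $\Lambda_{\rm br}$ and $f$ with Eq. (4), and writing $\zeta_{\rm eff}=f_N\rho_{\rm eff}/m_h^2v^2$, we find

$$
\sin\theta>\frac{m\Lambda\,(2\zeta_{\rm eff})^{1/4}}{2\sqrt{\pi\ell}\;v\,m_h}\simeq\frac{3.5\times10^{-18}}{\sqrt\ell}\,\frac{m}{\rm eV}\,\frac{\Lambda}{\rm TeV}\left(\frac{\rho_{\rm eff}}{\rm g\,cm^{-3}}\right)^{1/4}. \tag{22}
$$

Equivalently, $f/\Lambda>m_h(2\zeta_{\rm eff})^{3/4}/(\sqrt{8\pi\ell}\,m)$. For the first minimum, setting $\ell=1$ is conservative.

For $mR\gg1$, Eq. (22) reproduces the scaling found in Ref. [2] and fixes its coefficient. For $mR\ll1$, where Ref. [2] has no bound, Eq. (15) gives

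$$
\sin\theta>\frac{9.8\times10^{-28}}{\sqrt\ell}\,\frac{\Lambda}{\rm TeV}\left(\frac{M}{M_\odot}\right)^{1/4}\left(\frac{m}{10^{-12}\,\rm eV}\right)^{7/4}, \tag{23}
$$

$$
\frac f\Lambda>\frac{1.0\times10^{10}}{\sqrt\ell}\left(\frac{M}{M_\odot}\right)^{3/4}\left(\frac{m}{10^{-12}\,\rm eV}\right)^{5/4}. \tag{24}
$$

Within the model, Eq. (15) shows that the coefficient in Eq. (23) cannot be raised by more than about 4%. For neutron stars, gravity and nuclear effects modify the source, but they enter Eq. (22) only through a fourth root.

For $f\ge\Lambda$, the Sun now constrains masses down to $10^{-20}$ eV, compared with $1/R_\odot\simeq3\times10^{-16}$ eV before. A star of $100\,M_\odot$ reaches $6\times10^{-22}$ eV. Neutron stars also remain useful below their inverse radius. At $m=10^{-12}$ eV a $1.4\,M_\odot$ star has $\rho_{\rm eff}\simeq8\times10^9\,{\rm g\,cm^{-3}}$. This is about four orders of magnitude above a red giant core, the densest object available to Ref. [2] at that mass.

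We next compare with Ref. [8]. In our notation, its conditions for a shallow minimum, Eqs. (3.2) and (3.5) there, are $\zeta>\tau^2/2$ and $\mu R\gtrsim1$. A uniform star has $q=(2\pi/3)\,\zeta(\mu R)^3/\sqrt\tau$. For $mR\ll1$ and $\zeta\ll1$, the actual condition for runaway is therefore

$$
\zeta\,(\mu R)^3>c\,\sqrt\tau,\qquad4.5\le c\le5.3 . \tag{25}
$$

The origin of the difference is simple. The radius $1/\mu$ was derived by neglecting the barrier term inside the star (Sec. 4.1 of Ref. [7]), so that the field feels the full slope $\Lambda_{\rm br}^4/f$. At a shallow minimum the barrier term cancels this slope, and matter restores only a fraction $\zeta$ of it.

As an example, take $\Lambda=1$ TeV, $\Lambda_{\rm br}=10$ MeV and $\ell=1$, so that $\tau=4.0\times10^{-9}$. A uniform neutron star with $M=1.4\,M_\odot$ and $R=12$ km has $\zeta=1.05\times10^{-12}$. The three criteria give:

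| Criterion | Outcome |
|---|---|
| $mR>1$, Ref. [2] | runaway for $f<4\times10^{11}$ GeV |
| $\mu R>1$, Ref. [8] | runaway for $f<6\times10^{15}$ GeV |
| This work | runaway for $f<8.7\times10^{12}$ GeV, stable for $f>9.5\times10^{12}$ GeV |

At $f=10^{14}$ GeV the star has $\mu R\simeq60$ and is $10^5$ times denser than $\rho_c$, so both conditions of Ref. [8] hold by a wide margin. Yet $\mathcal R\le8.3\times10^{-4}$. By Sec. IV A, every isolated body lighter than $1600\,M_\odot$ admits a stable profile at this point, whatever its density profile.

For the non-QCD relaxion, the region that stars exclude is thus larger than in Ref. [2] and smaller than the criterion of Ref. [8] implies. Points that pass the stellar test may still be constrained by the history of the early universe, which we do not address.

When $\tau\ll\zeta^2$ our bound is stronger than both. This is the case for the shallow QCD relaxion, which Ref. [8] treats as an illustration since the strong CP phase already excludes it. There $\zeta\simeq0.4$ at nuclear density and $\tau\lesssim10^{-7}$. Keeping the factor $1-\zeta_0$ in Eq. (18), we find escape already for $\mu R\gtrsim0.2$. This extends the neutron star bound on $f$ by a factor of about five.

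Finally, we return to the localised phases that Ref. [2] left open for stars with $\rho>\rho_c$ and $mR\ll1$. Above the critical charge, Sec. IV C shows that the new phase does not stay localised. For $q<3\pi$, Eqs. (16) and (25) give $\psi+a\lesssim5.5\,(\zeta\tau)^{1/3}\lesssim2\times10^{-5}$, far short of the distance $2\pi$ to the next minimum. On either side of the narrow window in Eq. (13), a slowly formed star therefore does not hold a bubble of a lower relaxion vacuum. It either displaces the field slightly or triggers the runaway.

## References

[1] E. Aprile et al. (XENON), Phys. Rev. D 102, 072004 (2020).

[2] R. Budnik, H. Kim, O. Matsedonskyi, G. Perez and Y. Soreq, "Probing the relaxed relaxion and Higgs-portal with S1 & S2," arXiv:2006.14568.

[3] E. Aprile et al. (XENON), Phys. Rev. Lett. 129, 161805 (2022).

[4] N. Debru, A. Fung, S. Heeba, H. Schérer, K. Schutz and A. C. Vincent, "New bounds on light scalars from the tip of the red giant branch," arXiv:2609.22638.

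[5] P. W. Graham, D. E. Kaplan and S. Rajendran, Phys. Rev. Lett. 115, 221801 (2015).

[6] A. Banerjee, H. Kim, O. Matsedonskyi, G. Perez and M. S. Safronova, "Probing the Relaxed Relaxion at the Luminosity and Precision Frontiers," arXiv:2004.02899.

[7] R. Balkin, J. Serra, K. Springmann, S. Stelzl and A. Weiler, "Density Induced Vacuum Instability," arXiv:2105.13354.

[8] R. Balkin, J. Serra, K. Springmann, S. Stelzl and A. Weiler, "Runaway Relaxion from Finite Density," arXiv:2106.11320.

[9] N. Blinov, S. A. R. Ellis and A. Hook, "Consequences of Fine-Tuning for Fifth Force Searches," arXiv:1807.11508, Secs. 2.2 and 6.2.

[10] A. Hook and J. Huang, "Searches for other vacua I: bubbles in our universe," arXiv:1904.00020.

[11] A. Banerjee, S. Mukherjee and S. Stelzl, "Running out of Field Range: Nonlinear Sourcing of Light Scalars," arXiv:2611.14473.

[12] P. Baras and M. Pierre, Ann. Inst. H. Poincaré, Anal. Non Linéaire 2, 185 (1985).

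[13] M. G. Crandall and P. H. Rabinowitz, Arch. Ration. Mech. Anal. 58, 207 (1975).

[14] S. Kaplan, Commun. Pure Appl. Math. 16, 305 (1963); E. Mitidieri and S. I. Pohozaev, Proc. Steklov Inst. Math. 234, 1 (2001).

[15] G. H. Derrick, J. Math. Phys. 5, 1252 (1964); W. A. Strauss, *Nonlinear Wave Equations* (AMS, 1989).

[16] D. H. Sattinger, Indiana Univ. Math. J. 21, 979 (1972).
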